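# Optimal Black-Box Lifting for Tensor Completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghadiri, Fahrbach, Kook and Jadbabaie reduce the regression steps of tensor completion to repeated calls of a $(1+\eta)$-approximate solver for a structured problem. If $\beta$ is the spectral ratio between the two problems, their reduction needs $\eta<1/\beta^2$ and about $\beta$ calls. We determine what such a reduction can achieve. For a fixed tolerance, it is possible exactly when $\gamma=1-(\beta-1)\eta>0$. The best approximation ratio is then $(1+\eta)/\gamma$, and $\Theta(\gamma^{-1}\sqrt\beta\log(1/\varepsilon))$ calls are necessary and sufficient. When the tolerance may vary, we give a multilevel method that is optimal, up to constants, in both the number of calls and their total precision cost. For solvers with running time proportional to $1/\eta$, the overhead falls from $\beta^3$ to $\beta$.

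## 1 Introduction

*Tensor completion* (TC) asks for a low-rank tensor that fits a set $\Omega$ of observed entries. Alternating least squares (ALS) optimizes one block of the factorization at a time, so each step is a linear regression. If every entry is observed, the design matrix $A\in\mathbb R^{I\times R}$ has Kronecker or Khatri–Rao structure, and sampling algorithms solve the step while reading few of its rows. With missing entries, the step becomes

$$\mathrm{OPT}=\min_x\|Px-q\|^2=\|Px^*-q\|^2,$$

where $P$ and $q$ are $A$ and the data with the rows outside $\Omega$ set to zero. The structure of $A$ is then lost.

Ghadiri et al. (2025) recover it by *lifting*. Their method, approximate mini-ALS, repeats two steps from the current iterate $y$:

1. Impute the missing entries by setting $f=q+(A-P)y$.
2. Replace $y$ by a vector $\bar x$ from a structured solver with *tolerance* $\eta$, meaning that
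$$\|A\bar x-f\|^2\le(1+\eta)\min_x\|Ax-f\|^2. \tag{1}$$

Suppose that $P^\top P\preceq A^\top A\preceq\beta P^\top P$. For incoherent $A$ and random observations, $\beta$ is of the order of the inverse observation rate, so it is large in the cases of interest. Call $x$ an *$(\varepsilon_1,\varepsilon_2)$-solution* if

$$\|Px-q\|^2\le(1+\varepsilon_1)\,\mathrm{OPT}+\varepsilon_2\|Px^*\|^2 .$$

The main theorem of Ghadiri et al. (Theorem 3.7 there) gives the first row of the table below. Throughout, $\gamma=1-(\beta-1)\eta$.

| Method | Range | $\varepsilon_1$ | Number of calls |
|---|---|---|---|
| Ghadiri et al. (2025) | $\eta<1/\beta^2$ | $\frac{2\beta^2\eta}{(1-\beta\sqrt\eta)^2}$ | $O\big(\frac{\beta}{1-\beta\sqrt\eta}\log\frac{\beta}{\varepsilon_2}\big)$ |
| Inexact gradient methods (Section 1.2) | $\gamma>0$ | $O\big(\frac{\beta\eta}{\gamma^2}\big)$ | $\tilde O\big(\sqrt{\beta/\gamma}+\frac{\beta^2\eta}{\gamma}\big)$ |
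| Theorem 3.1 | $\gamma>0$ | $\frac{\beta\eta}{\gamma}$ | $O\big(\frac{\sqrt\beta}{\gamma}\log\frac{2}{\varepsilon_2}\big)$ |

### 1.1 Our Contributions

- In Section 3.1, we give a momentum version of mini-ALS with the guarantee in the last row (Theorem 3.1).
- In Section 3.2, we let the tolerance vary. Our multilevel method makes $O(\sqrt\beta\log(2/\varepsilon_2))$ calls, and their tolerances satisfy $\sum_j1/\eta_j=O(\beta/\varepsilon_1+\beta\log(2/\varepsilon_2))$ (Theorem 3.3).
- In Section 3.3, we prove matching lower bounds for all black-box algorithms, including randomized ones (Theorem 3.5). The range and the ratio in Theorem 3.1 are exact. The call and cost bounds are optimal up to constants.
- In Section 4, we derive running times for CP, Tucker and tensor-train completion.

### 1.2 Related Work

**Inexact iterations.** Inexact Richardson and Chebyshev iterations were studied by Golub and Overton (1988). Vasin, Tyurin and Gasnikov (2026) accelerate gradient methods whose error is at most $\alpha\|\nabla F\|+\delta$. They also report an extension to all $\alpha<1$, obtained with the framework of Tyurin et al. (2026). Lemma 2.1 below places lifting in that model, with $\alpha^2=(\beta-1)\eta$ and $\delta^2=\eta\,\mathrm{OPT}$, which gives the middle row of the table. That row has $\sqrt\beta$ calls only for $\eta=O(\beta^{-3/2})$. Algorithm 1 uses the momentum of Nesterov (1983), with parameters and a final average chosen so that no constant is lost in the ratio.

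**Tunable accuracy.** Tolerance schedules appear in inexact Krylov methods (Simoncini and Szyld, 2003) and in first-order optimization (Van Dessel and Glineur, 2024). Paing and Jacot (2026) use randomized multilevel estimators to show that convex minimization can cost as little as one accurate gradient when accuracy is expensive enough. Theorem 3.3 has a similar flavor, but it is deterministic and is optimal in the condition number for calls and cost together. Its ingredients are dyadic partial sums (Fenwick, 1994; Dwork et al., 2010), discrete fractional derivatives (Lubich, 1986), and a small-gain argument of the kind used by Lessard et al. (2016) and Gannot (2022).

**Lower bounds.** We build on the tridiagonal hard instance (Nesterov, 2004), hidden by a random rotation (Woodworth and Srebro, 2016). Vasin and Gasnikov (2026) use nonsymmetric affine oracles to prove lower bounds for linear-span methods under relative gradient errors. Our hard solver is also built from a nonsymmetric affine map, for a different error model.

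## 2 Preliminaries

**Notation.** We write $\|\cdot\|$ for the Euclidean norm and $\|v\|_M^2=v^\top Mv$ for positive semidefinite $M$. Logarithms are natural unless a base is shown. We work in exact arithmetic and take $\varepsilon_2\in(0,1)$.

**Instances.** As in Ghadiri et al. (2025), an instance consists of $A,P\in\mathbb R^{I\times R}$ and $q\in\mathbb R^I$ with

$$(A-P)^\top[\,P\ \ q\,]=0,\qquad P^\top P\preceq A^\top A\preceq\beta P^\top P .$$

Our algorithms only form linear combinations of the solver's answers, with fixed coefficients. In the analysis we may therefore restrict to the row space of $A$ and change coordinates so that $A^\top A$ is the identity, which we also write as $I$. Put $H=P^\top P$ and $\mu=1/\beta$, so that $\mu I\preceq H\preceq I$. Then $x$ is an $(\varepsilon_1,\varepsilon_2)$-solution if and only if

$$\|x-x^*\|_H^2\le\varepsilon_1\mathrm{OPT}+\varepsilon_2\|x^*\|_H^2 .$$

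Every such triple $(H,x^*,\mathrm{OPT})$ occurs. To see this, stack $H^{1/2}$, a zero row and $(I-H)^{1/2}$ to form $A$, and observe the values $(H^{1/2}x^*,\sqrt{\mathrm{OPT}})$ on the first two blocks.

**Calls.** For $t\in\{0,1\}$, the operation $\mathrm{Call}(t,y,\eta)$ obtains $\bar x$ satisfying (1) for $f=tq+(A-P)y$, and returns $g=y-\bar x$. The case $t=1$ is a mini-ALS step. The case $t=0$ is the same step with the data set to zero.

**Lemma 2.1.** *Let $e=y-tx^*$. A vector $g$ is a valid answer to $\mathrm{Call}(t,y,\eta)$ if and only if*

$$\|g-He\|^2\le\eta\big(t\,\mathrm{OPT}+\|e\|^2_{H(I-H)}\big). \tag{2}$$

**Black-box algorithms.** A *black-box algorithm* knows $R$, $\beta$ and $A^\top A$, and learns about $P$ and $q$ only through calls. It may be randomized. It is *correct* if it returns an $(\varepsilon_1,\varepsilon_2)$-solution with probability at least $2/3$, for every instance and every solver that gives valid answers. Its bounds on calls and tolerances must hold in every run and every dimension.

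## 3 Optimal Approximate Richardson Iteration

We first treat a solver with one fixed tolerance, then a solver whose tolerance we choose, and finally the lower bounds. Proofs are in Appendix A.

### 3.1 Lifting with a Fixed Tolerance

> **Algorithm 1** (momentum mini-ALS)
>
> If $\beta<400$, start from $x=0$, repeat $x\leftarrow x-\mathrm{Call}(1,x,\eta)$ a total of $\lceil\frac\beta\gamma\log\frac1{\varepsilon_2}\rceil$ times, and return $x$. Otherwise:
>
> 1. Set $\ell=\frac{\sqrt\beta}2$, $\alpha=\frac{1+\ell}{2\beta}$, $s=\alpha\gamma$ and $m=\frac{(1-s)\ell}{1+\ell-s}$.
> 2. Set $K=\lceil\frac{4\sqrt\beta}\gamma\log\frac2{\varepsilon_2}\rceil$, $n=\lceil40\ell\rceil$ and $x_{-1}=x_0=0$.
> 3. For $0\le k<K+2n$, set $y_k=x_k+m(x_k-x_{k-1})$ and $x_{k+1}=y_k-\frac12\mathrm{Call}(1,y_k,\eta)$.
> 4. Return $\sum_k\omega_k^2\big(x_k+\ell(x_k-x_{k-1})\big)$, where $\omega_k\propto\max\{0,n-|k-K-n|\}$ and $\sum_k\omega_k^2=1$.

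**Theorem 3.1.** *Let $\beta\ge1$ and $\eta\ge0$ satisfy $\gamma=1-(\beta-1)\eta>0$. Algorithm 1 makes $O\big(\frac{\sqrt\beta}\gamma\log\frac2{\varepsilon_2}\big)$ calls and returns $\tilde x$ with*

$$\|P\tilde x-q\|^2\le\frac{1+\eta}{1-(\beta-1)\eta}\,\mathrm{OPT}+\varepsilon_2\|Px^*\|^2 .$$

The ratio equals $1+\beta\eta/\gamma$. Wherever the earlier theorem applies, this reduces $\varepsilon_1$ by a factor of at least $2\beta$. The assumption on the solver is unchanged.

### 3.2 Lifting with Multilevel Tolerances

A valid answer to $\mathrm{Call}(0,v,\eta)$ equals $Hv$ up to an error $\sqrt\eta\,\|v\|_H$. Nearby iterates of a slowly moving method have small differences, so $H$ can be applied to those differences at a loose tolerance. Algorithm 2 assembles $Hy_k$ from dyadic differences, using one new call per step. A fractional damping term keeps the errors from feeding back at any time scale.

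Fix $a\in(0,1/4]$. The constants $c_1$ (small) and $C_1$ (large) below depend only on $a$.

> **Algorithm 2** (approximate $H^{-1}r$)
>
> 1. Set $\tau=2\sqrt\beta$ and $\theta=\tau^{-a}$. Let $n$ be the power of two in $[C_1\tau,2C_1\tau)$.
> 2. Let $\chi_k=\sin^2(\pi k/n)$ for $0\le k\le n$, and $\chi_k=0$ otherwise.
> 3. Define $F_j$ by $F(\zeta)=(1-\zeta)^2+\theta(1-\zeta)^{2-a}=\sum_{j\ge0}F_j\zeta^j$. Set $y_0=h_0=0$.
> 4. For $k=1,\dots,n-1$:
>    - solve $\sum_{j=0}^kF_jy_{k-j}=\chi_{k-1}r-h_{k-1}$ for $y_k$;
>    - let $N$ be the largest power of two dividing $k$, and let $\eta_N=c_1n^{-2}(n/N)^{2-3a}$;
>    - set $h_k=h_{k-N}+\mathrm{Call}(0,y_k-y_{k-N},\eta_N)$.
> 5. Return $u=\sum_k\chi_ky_k\big/\sum_k\chi_k^2$.

**Lemma 3.2.** *Algorithm 2 returns $u$ with $\|u-H^{-1}r\|_H\le\frac18\|H^{-1}r\|_H$. It makes $O(\sqrt\beta)$ calls and $O(\beta R)$ further arithmetic operations. Its tolerances satisfy $\sum_j\eta_j^{-p}=O(\beta^p)$ for every $p>1/(2-3a)$.*

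Iterative refinement around Algorithm 2 gives our main result.

**Theorem 3.3.** *Fix $p_0>1/2$. For all $\beta\ge1$ and $\varepsilon_1,\varepsilon_2\in(0,1)$, a deterministic black-box algorithm finds an $(\varepsilon_1,\varepsilon_2)$-solution with $O(\sqrt\beta\log\frac2{\varepsilon_2})$ calls. For every $p\ge p_0$, their tolerances satisfy*

$$\sum_j\eta_j^{-p}=O\Big(\beta^p\big(\varepsilon_1^{-p}+\log\tfrac2{\varepsilon_2}\big)\Big).$$

*It uses $O(\beta R\log\frac2{\varepsilon_2})$ further operations. The constants depend only on $p_0$ and $p$.*

**Remark 3.4.** Calls with $t=0$ can be avoided, given $A^\top A$ and an upper bound on $\|q\|$. For $v\neq0$, take $\lambda\ge4\sqrt{\beta/\eta}\,\|q\|/\|Av\|$. By (2), the vector $\lambda^{-1}\mathrm{Call}(1,\lambda v,\eta/4)$ is within $\frac12\sqrt\eta\|v\|_H+2\|q\|/\lambda\le\sqrt\eta\|v\|_H$ of $Hv$. This is the only property that Algorithm 2 uses.

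### 3.3 Lower Bounds

**Theorem 3.5.** *Let $\beta>1$. Suppose that a correct black-box algorithm makes at most $k$ calls, all with tolerance at least $\eta>0$.*

*(a) Then $\gamma>0$ and $\varepsilon_1\ge(1-\varepsilon_2)\beta\eta/\gamma$.*

*(b) If $\beta\ge4$, then $k\ge\frac{\sqrt\beta}{24\gamma}\log\frac1{28\varepsilon_2}-1$.*

*(c) If $\beta\ge2$, $\varepsilon_2\le\frac12$, $p\ge\frac12$, and $\sum_j\eta_j^{-p}\le W$ in every run, then*

$$W\ge\max\Big\{\Big(\frac\beta{2\varepsilon_1}\Big)^p,\ \frac12\Big(\frac\beta4\Big)^p\Big(\log_4\frac1{\varepsilon_2}-1\Big)\Big\}.$$

By (a), the range in Theorem 3.1 is exact, and so is its ratio as $\varepsilon_2\to0$. By (b) and (c), the call and cost bounds of Theorems 3.1 and 3.3 are optimal up to constants whenever $\beta\ge4$ and $\varepsilon_2$ is below an absolute constant.

## 4 Running Times for Tensor Completion

Write $L=\log(2/\varepsilon_2)$. Theorem 3.3 with $p_0=1$ gives the following bound.

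**Corollary 4.1.** *Suppose that a call with tolerance $\eta$ takes time $O(T_0+T_1/\eta+T_2/\eta^2)$, where $T_1\ge R$. Then an $(\varepsilon_1,\varepsilon_2)$-solution can be computed in time*

$$O\Big(T_0\sqrt\beta\,L+T_1\beta\big(\varepsilon_1^{-1}+L\big)+T_2\beta^2\big(\varepsilon_1^{-2}+L\big)\Big).$$

The theorem of Ghadiri et al. gives $O\big((T_0\beta+T_1\beta^3/\varepsilon_1+T_2\beta^5/\varepsilon_1^2)\log(\beta/\varepsilon_2)\big)$ for the same solver. By Theorem 3.5, each of our three terms is optimal for black-box algorithms.

We now substitute the solver costs used in Section 4 of that paper, with the same accounting. Consider an $I_1\times\dots\times I_N$ tensor. The rows of a factor are separate regressions, and $\beta$ must be valid for each. They can be solved together because our schedule of calls does not depend on the data.

**CP completion.** With the solver of Bharadwaj et al. (2023), one ALS round at rank $R$ takes time $\tilde O\big(\beta(\varepsilon_1^{-1}+L)\sum_n(I_nR^2+NR^3)\big)$.

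**Tucker completion.** With the solver of Fahrbach et al. (2022), a core update satisfies Corollary 4.1 up to logarithmic factors. Here $T_0=\sum_nI_nR_n$, $T_1=R^{2-\theta^*}$ and $T_2=N^2\sum_nR_n^\omega$, where $R=\prod_nR_n$, $\theta^*$ is the constant of that paper, and $\omega$ is the matrix multiplication exponent.

**TT completion.** With the solver of Bharadwaj et al. (2024), one round at rank $R$ takes time $\tilde O\big(\beta(\varepsilon_1^{-1}+L)R^4\sum_n(N+I_n)\big)$.

The CP and TT corollaries of Ghadiri et al. display the factor $\beta^2\varepsilon_1^{-1}\log(1/\varepsilon_2)$, while direct substitution into their theorem gives $\beta^3$. Our bounds improve on both.

**Remark 4.2.** These solvers are randomized. To make all calls valid with high probability, repeat each one logarithmically many times at tolerance $\eta/9$. Keep the answer with the smallest median distance to the others in the norm $\|A\cdot\|$ (Nemirovski and Yudin, 1983).

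For a leverage score sampler specifically, one can also leave the black-box model, oversample by a factor $\beta$, and discard unobserved rows (cf. Cohen et al., 2015). Corollary 4.1 obtains the same linear dependence on $\beta$ from any solver with cost proportional to $1/\eta$.

## 5 Conclusion

We have determined the tolerance range and approximation ratio of black-box lifting exactly, and its call count and precision cost up to constants. The lower bounds on calls use large dimension, and none of the lower bounds restrict algorithms that read the observations directly. We have not optimized constants or run experiments. The sharp constant in the convergence rate remains open, as does the optimal precision cost for exponents $0<p\le1/2$.

## A Missing Analysis for Sections 2 and 3

### A.1 Proof of Lemma 2.1

Orthogonality gives $A^\top P=H$ and $A^\top q=P^\top q=Hx^*$. The vector $Ay-f=Py-tq$ has squared norm $t\,\mathrm{OPT}+\|e\|_H^2$, and $A^\top(Ay-f)=He$. Hence

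$$\|A(y-g)-f\|^2=t\,\mathrm{OPT}+\|e\|_H^2-\|He\|^2+\|g-He\|^2 .$$

The minimum is attained at $g=He$, so (1) is equivalent to (2). ∎

### A.2 Proof of Theorem 3.1

Measure all points from $x^*$, so that the starting point is $-x^*$. Let $\Lambda=\beta\eta\,\mathrm{OPT}/\gamma$. We must show that $\|\tilde x\|_H^2\le\Lambda+\varepsilon_2\|x^*\|_H^2$. Note that $\eta(1-\mu)=\mu(1-\gamma)$.

**Small $\beta$.** Let $g$ be the answer at $y$. Using $\|g\|_H\le\|g\|$ and (2),

$$\|y-g\|_H^2\le\|y\|_H^2-\|Hy\|^2+\|g-Hy\|^2\le(1+\eta)(1-\mu)\|y\|_H^2+\eta\,\mathrm{OPT}.$$

The right side equals $(1-\gamma\mu)\|y\|_H^2+\gamma\mu\Lambda$. Iterating proves the claim for $\beta<400$, where $\beta\le20\sqrt\beta$.

From now on, $\ell\ge10$. Thus $s\le\alpha\le0.014$, $\alpha\ell\le0.14$ and $\alpha\beta=(1+\ell)/2$.

**The solver inequality.** Let $B=H-\mu I$, so that $0\preceq B\preceq I$, and put $\xi=By-g$. Then

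$$\|g-Hy\|^2=\|\xi\|^2+2\mu\|y\|_B^2-2\mu\langle g,y\rangle+\mu^2\|y\|^2 .$$

Also $\eta H(I-H)\preceq\mu(1-\gamma)(B+\mu I)$. Substituting both into (2) and multiplying by $\beta$ gives

$$\beta\|\xi\|^2+(1+\gamma)\|y\|_B^2+\gamma\mu\|y\|^2-2\langle g,y\rangle\le\gamma\Lambda. \tag{3}$$

**A potential function.** Let $v_k=x_k-x_{k-1}$ and $z_k=x_k+\ell v_k$. With $\sigma=5/4$ and $\kappa=2((1-s)\sigma-\alpha\ell)\ge2$, define

$$V_k=\mu\|z_k\|^2+\sigma\|x_k\|_B^2+\kappa\|v_k\|^2 .$$

Drop the index $k$, mark the next step by $+$, and let $d=mv=y-x$. We bound the three terms of $V^+$.

First, $z^+=w-\alpha\beta g$ with $w=y+\ell d$. The choice of $m$ gives $w=(1-s)z+sy$. By convexity,

$$\mu\|z^+\|^2\le(1-s)\mu\|z\|^2+s\mu\|y\|^2-2\alpha\langle g,y\rangle-2\alpha\ell\langle g,d\rangle+\tfrac{\alpha(1+\ell)}2\|g\|^2 .$$

Second, $v^+=d-g/2$ and $(1-s)/m^2\ge1+2/\ell$. Therefore

$$\kappa\|v^+\|^2\le(1-s)\kappa\|v\|^2-\tfrac{2\kappa}\ell\|d\|^2-\kappa\langle g,d\rangle+\tfrac\kappa4\|g\|^2 .$$

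Third, $x^+=y-g/2$ and $By=g+\xi$ give $\|x^+\|_B^2\le\|y\|_B^2-\langle g,\xi\rangle-\frac34\|g\|^2$. Since $\|y\|_B^2\le\|x\|_B^2+2\langle g+\xi,d\rangle$,

$$\sigma\|x^+\|_B^2\le(1-s)\sigma\|x\|_B^2+s\sigma\|y\|_B^2+2(1-s)\sigma\langle g+\xi,d\rangle-\sigma\langle g,\xi\rangle-\tfrac{3\sigma}4\|g\|^2 .$$

Add the three bounds. The terms in $\langle g,d\rangle$ cancel by the choice of $\kappa$. The coefficient of $\|g\|^2$ is at most $\alpha/2-\sigma/4\le-0.3$. Completing squares gives

$$2(1-s)\sigma\langle\xi,d\rangle-\tfrac{2\kappa}\ell\|d\|^2\le0.4\,\ell\|\xi\|^2,\qquad-\sigma\langle g,\xi\rangle-0.3\|g\|^2\le1.5\|\xi\|^2 .$$

Now $0.4\ell+1.5\le\alpha\beta$ and $s\sigma\le\alpha(1+\gamma)$. So $V^+-(1-s)V$ is at most $\alpha$ times the left side of (3), and hence

$$V_{k+1}\le(1-s)V_k+s\Lambda .$$

Since $V_0\le\sigma\|x^*\|_H^2$ and $s\ge\gamma/(4\sqrt\beta)$, we have $V_k\le\Lambda+\varepsilon_2\|x^*\|_H^2$ for all $k\ge K$.

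**Averaging.** Let $U_k=\sigma\|x_k\|_B^2+\kappa\|v_k\|^2$ and $\bar U=\sum_k\omega_k^2U_k$. Then $\|x_k\|_B\le0.9\sqrt{U_k}$. By Cauchy–Schwarz,

$$\|x_{k-1}\|_B\le\|x_k\|_B+\|v_k\|\le\sqrt{(1/\sigma+1/\kappa)U_k}\le1.2\sqrt{U_k}.$$

At most $2n$ weights are nonzero, and consecutive weights differ by at most $c=\sqrt{3/(2n^3)}$. Summation by parts gives

$$\Big\|\sum_k\omega_k^2v_k\Big\|_B=\Big\|\sum_k(\omega_k^2-\omega_{k+1}^2)x_k\Big\|_B\le c\sum_k\omega_k\big(\|x_k\|_B+\|x_{k-1}\|_B\big)\le\frac4n\sqrt{\bar U}.$$

The output is $\tilde x=\sum_k\omega_k^2z_k$, so $\|\tilde x\|_B\le(0.9+4\ell/n)\sqrt{\bar U}\le\sqrt{\bar U}$. Finally,

$$\|\tilde x\|_H^2=\mu\|\tilde x\|^2+\|\tilde x\|_B^2\le\sum_k\omega_k^2V_k\le\Lambda+\varepsilon_2\|x^*\|_H^2 .\qquad∎$$

### A.3 Proof of Lemma 3.2

In this subsection, $C$ denotes constants that depend only on $a$, and not on $c_1$ or $C_1$. We take $C_1\ge2$ and $c_1\le1$. On the unit circle, write $\zeta=e^{i\phi}$ and $\rho=|1-\zeta|$. For a square-summable sequence $w$ with transform $\hat w=\sum_kw_k\zeta^k$, define

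$$|w|_s^2=\frac1{2\pi}\int_{-\pi}^\pi\rho^{2s}\|\hat w\|^2\,d\phi .$$

Define $|w|_{s,H}$ in the same way using $\|\cdot\|_H$. Let $Z(\zeta)=F(\zeta)/\zeta$.

**Lemma A.1.** *For $\lambda\in[\mu,1]$, the function $F(\zeta)+\lambda\zeta$ has no zero in the closed unit disk. On the unit circle,*

$$|Z+\lambda|\ge\tfrac a3\sqrt\lambda\;\theta\max\{\rho,1/\tau\}^{1-a}.$$

*Proof.* In the open disk,

$$\frac{F(\zeta)+\lambda\zeta}{(1-\zeta)^2}=1+\theta(1-\zeta)^{-a}+\frac{\lambda\zeta}{(1-\zeta)^2}.$$

For nonreal $\zeta$, the last two terms have imaginary parts of the same sign as $\operatorname{Im}\zeta$. For real $\zeta$, the sum exceeds $3/4$. So there are no interior zeros.

On the circle, we may assume by symmetry that $0\le\phi\le\pi$. Then $Z=-\rho^2-\theta\rho^{2-a}e^{ia(\pi-\phi)/2}$. There are three cases.

- If $\rho\le1/\tau$, then $|Z|\le2/\tau^2=\mu/2$. Hence $|Z+\lambda|\ge\lambda/2\ge\sqrt\lambda/\tau$, and $1/\tau=\theta\tau^{a-1}$.
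- If $\rho>1/\tau$ and $\phi\le\pi/2$, then $|Z|\le2\rho^2$ and $|\operatorname{Im}Z|\ge\frac a2\theta\rho^{2-a}$. We have both $|Z+\lambda|\ge|\operatorname{Im}Z|$ and $|Z+\lambda||Z|\ge\lambda|\operatorname{Im}Z|$. Multiplying them gives $|Z+\lambda|\ge|\operatorname{Im}Z|\sqrt{\lambda/|Z|}$, which suffices.
- If $\phi>\pi/2$, then $\operatorname{Re}Z\le-2$. Hence $|Z+\lambda|\ge1$, which suffices because $\rho\le2$. ∎

**Lemma A.2.** *For every integer $N\ge1$ and every square-summable sequence $w$,*

$$\sum_{j\in\mathbb Z}\|w_{jN}-w_{(j-1)N}\|^2\le CN^{1-2a}|w|_{1-a}^2 .$$

*Proof.* At frequency $\psi\in(-\pi,\pi]$, the sequence on the left has transform $\frac{1-e^{i\psi}}N\sum_\phi\hat w(e^{i\phi})$. The sum runs over the $N$ points $\phi=(\psi+2\pi l)/N$ in $(-\pi,\pi]$. Since $\rho\ge2|\phi|/\pi$ and $3/2\le2-2a<2$,

$$|1-e^{i\psi}|^2\sum_\phi\rho^{-(2-2a)}\le CN^{2-2a}\psi^2\sum_{l\in\mathbb Z}|\psi+2\pi l|^{-(2-2a)}\le CN^{2-2a}.$$

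By Cauchy–Schwarz, the squared norm of the transform is at most $CN^{-2a}\sum_\phi\rho^{2-2a}\|\hat w(e^{i\phi})\|^2$. Integrate over $\psi$, using $\int\sum_\phi d\psi=N\int d\phi$. ∎

We now prove Lemma 3.2. Let $x^\circ=H^{-1}r$. Extend $y_k$ to all $k\ge n$ by the same recursion, with $h_k=Hy_k$ for $k\ge n$, and set $y_k=0$ for $k<0$. For $k\geq0$, let $\delta_k=Hy_k-h_k$ and $e_k=y_k-\chi_kx^\circ$. The recursion becomes

$$(Z+H)\hat y=\hat\chi r+\hat\delta,\qquad\text{so}\qquad(Z+H)\hat e=\hat\delta-Z\hat\chi x^\circ .$$

Both $\hat\chi$ and $\hat\delta$ are polynomials. By Lemma A.1, $(Z+H)^{-1}=\zeta(F+\zeta H)^{-1}$ is analytic in the disk and continuous on its closure. Hence $y$ and $e$ are square-summable, and the identities hold on the circle.

**The window.** We have $|\chi|_0^2=3n/8$. The second differences of $\chi$ are $O(n^{-2})$, so $|\chi|_2\le Cn^{-3/2}$. Hölder's inequality gives $|\chi|_s\le Cn^{1/2-s}$ for $0\le s\le2$. Since $\|x^\circ\|\le\tau\|x^\circ\|_H$ and $n\ge\tau$, the $L^2$ norm of $Z\hat\chi x^\circ$ is at most

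$$\tau\big(|\chi|_2+\theta|\chi|_{2-a}\big)\|x^\circ\|_H\le Cn^{-1/2}\|x^\circ\|_H .$$

**From solver errors to iterates.** Let $D=|\delta|_0+n^{-1/2}\|x^\circ\|_H$. Applying Lemma A.1 in an eigenbasis of $H$ gives

$$|e|_{1-a,H}\le C\tau^aD,\qquad|e|_{0,H}\le C\tau D. \tag{4}$$

Therefore $|y|_{1-a,H}\le C\tau^aD+Cn^{a-1/2}\|x^\circ\|_H\le Cn^aD$.

**From iterates to solver errors.** Say that call $j$ has *level* $N$ if $N$ is the largest power of two dividing $j$. By (2), its error has norm at most $\sqrt{\eta_N}\|y_j-y_{j-N}\|_H$. This error enters $\delta_k$ exactly when $j\le k<j+N$, and these intervals are disjoint within a level.

Apply the triangle inequality across levels, and Lemma A.2 to $H^{1/2}y$. This gives

$$|\delta|_0\le C\sum_N\sqrt{\eta_N}\,N^{1-a}|y|_{1-a,H}=C\sqrt{c_1}\,n^{-a}\sum_N(N/n)^{a/2}|y|_{1-a,H}\le C\sqrt{c_1}\,D,$$

where $N$ runs over the powers of two below $n$.

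**Closing the loop.** Choose $c_1$ so that the last bound is at most $D/2$. Since $D$ is finite, it follows that $D\le2n^{-1/2}\|x^\circ\|_H$. By Cauchy–Schwarz and (4),

$$\|u-x^\circ\|_H\le\frac{|e|_{0,H}}{|\chi|_0}\le\frac{C\tau}n\|x^\circ\|_H\le\frac C{C_1}\|x^\circ\|_H .$$

Choose $C_1$ so that the last factor is at most $1/8$.

**Cost.** There are $n-1=O(\sqrt\beta)$ calls, of which $n/(2N)$ have level $N$. If $p(2-3a)>1$, then

$$\sum_j\eta_j^{-p}\le c_1^{-p}n^{2p}\sum_N(n/N)^{1-p(2-3a)}=O(\beta^p).$$

The recursion takes $O(n^2R)=O(\beta R)$ operations. ∎

### A.4 Proof of Theorem 3.3

Choose $a\in(0,1/4]$ with $(2-3a)p_0>1$. Let $J=\lceil\log_4(1/\varepsilon_2)\rceil$ and $x_0=0$. For $i=1,\dots,J$, set

$$\eta^{(i)}=\frac{\min\{1,2^{J-i}\varepsilon_1\}}{32\beta},\qquad g=\mathrm{Call}(1,x_{i-1},\eta^{(i)}),\qquad x_i=x_{i-1}-u,$$

where $u$ is the output of Algorithm 2 on $r=g$.

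Let $e=x_{i-1}-x^*$ and $x^\circ=H^{-1}g$. By (2),

$$\|x^\circ-e\|_H^2\le\beta\|g-He\|^2\le\beta\eta^{(i)}\big(\mathrm{OPT}+\|e\|_H^2\big).$$

By Lemma 3.2, $\|e-u\|_H\le\frac98\|x^\circ-e\|_H+\frac18\|e\|_H$. Squaring gives

$$\|x_i-x^*\|_H^2\le\tfrac14\|x_{i-1}-x^*\|_H^2+3\beta\eta^{(i)}\mathrm{OPT}.$$

Unrolling this recursion yields

$$\|x_J-x^*\|_H^2\le4^{-J}\|x^*\|_H^2+\tfrac3{32}\varepsilon_1\mathrm{OPT}\sum_{i=1}^J2^{i-J}\le\varepsilon_2\|x^*\|_H^2+\varepsilon_1\mathrm{OPT}.$$

The outer calls satisfy $\sum_i(\eta^{(i)})^{-p}\le(32\beta)^p(J+4\varepsilon_1^{-p})$. Adding the costs of $J$ runs of Algorithm 2 completes the proof. ∎

### A.5 Proof of Theorem 3.5

An answer that is valid at tolerance $\eta$ is valid at every larger tolerance.

**Part (a).** Take $R=1$, $H=\mu$ and $x^*=\pm b$. If $\gamma>0$, let $\mathrm{OPT}=1$ and $\mu b^2=\beta\eta/\gamma$. If $\gamma\le0$, let $\mathrm{OPT}=0$ and $b=1$. In both cases,

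$$\mu^2b^2\le\eta\big(\mathrm{OPT}+\mu(1-\mu)b^2\big).$$

For the two signs, the valid answers to $\mathrm{Call}(1,y,\eta)$ form intervals whose centers are $2\mu b$ apart. The sum of their radii is an even convex function of $y$. It is therefore smallest at $y=0$, where it is at least $2\mu b$. So the intervals always meet, and the solver can answer identically on both instances. Calls with $t=0$ are answered exactly, which is also the same for both.

For one of the signs, the output is at distance at least $b$ from $x^*$ with probability at least $1/2$. Correctness forces $(1-\varepsilon_2)\mu b^2\le\varepsilon_1\mathrm{OPT}$. This is impossible if $\gamma\le0$, and it is the stated bound otherwise.

**Hiding directions.** For parts (b) and (c), take $\mathrm{OPT}=0$. Let $(u_i)_{|i|\le m}$ be a uniformly random orthonormal system in $\mathbb R^R$, and let $x^*$ lie in its span. Let $\Pi_j$ project onto $\operatorname{span}(u_{j+1},\dots,u_m)$, and put $X_j=\|\Pi_jx^*\|$.

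Consider an answering rule with a counter that starts at $0$. On each call, it raises the counter by an amount that depends only on the call. It then answers using only those $u_i$ whose index is at most the new counter.

**Lemma A.3.** *Fix $k$, $m$ and $\xi\in(0,1]$, and let $R$ be large enough. With probability at least $0.9$, the following holds for every query $(t,y)$, and for the output $y$ with $t=1$. If $j$ is the counter when $y$ is chosen and $e=y-tx^*$, then*

$$\|\Pi_jy\|\le\xi\|e\|\qquad\text{and}\qquad tX_j\le\sqrt2\,\|e\| .$$

*Proof.* Condition on the algorithm's randomness and on the vectors revealed so far. Then $y$ is fixed, and the remaining vectors are uniform in the orthogonal complement of the revealed ones. Let $y'$ be the projection of $y$ onto that complement, and let $y_{\rm out}$ be its component orthogonal to all the $u_i$.

We have $\mathbb E\|\Pi_jy\|^2\le\frac m{R-2m-1}\|y'\|^2$. For large $R$, Markov's inequality and a union bound give $\|\Pi_jy\|^2\le\frac{\xi^2}2\|y'\|^2$ for all the at most $k+1$ vectors. Since $\|y'\|^2=\|\Pi_jy\|^2+\|y_{\rm out}\|^2$, this implies $\|\Pi_jy\|\le\xi\|y_{\rm out}\|$.

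Finally, $y_{\rm out}=e_{\rm out}$. This gives the first claim, and also $tX_j\le\|\Pi_je\|+\|e_{\rm out}\|\le\sqrt2\|e\|$. ∎

The actual solver follows the rule when its answer is valid, and answers exactly otherwise. In each part we show that the rule is always valid on the event of Lemma A.3. A correct algorithm must then succeed with positive probability on that event.

**Part (b).** By (a), $\gamma>0$. Choose $\eta'\in(0,\eta)$ so that $\gamma'=1-(\beta-1)\eta'\le2\gamma$. Define

$$S=\sum_{i=-m}^{m-1}u_{i+1}u_i^\top,\qquad b=\tfrac12-\mu\ge\tfrac14,\qquad b_\pm=\tfrac b2\big(1\pm\sqrt{\eta'}\big),\qquad\delta_0=\sqrt{\eta'\mu(1-\mu)},$$

$$H=\tfrac12I-\tfrac b2(S+S^\top),\qquad G=(\tfrac12-\delta_0)I-b_+S-b_-S^\top .$$

The spectrum of $H$ lies in $[\mu,1-\mu]$. Since $S-S^\top$ is skew-symmetric,

$$\|(G-H)e\|^2=\delta_0^2\|e\|^2+\tfrac{\eta'b^2}4\|(S-S^\top)e\|^2 .$$

The parallelogram law gives $\|(S+S^\top)e\|^2+\|(S-S^\top)e\|^2\le4\|e\|^2$. Hence

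$$\|e\|^2_{H(I-H)}=\tfrac14\|e\|^2-\tfrac{b^2}4\|(S+S^\top)e\|^2\ge\mu(1-\mu)\|e\|^2+\tfrac{b^2}4\|(S-S^\top)e\|^2 .$$

It follows that

$$\|(G-H)e\|\le\sqrt{\eta'}\,\|e\|_{H(I-H)},\qquad\sqrt{\mu(1-\mu)}\,\|e\|\le\|e\|_{H(I-H)}. \tag{5}$$

Note that $\mu-\delta_0=\mu(1-\sqrt{1-\gamma'})\in(0,\mu\gamma']$. Let $h>0$ solve

$$b(\cosh h-1)+b\sqrt{\eta'}\sinh h=\mu-\delta_0 .$$

Then $h^2/8+\sqrt{\eta'}\,h/4\le\mu\gamma'$, and in particular $h^2\le8\mu$. If $\gamma'\ge1/2$, the first term gives $h\le4\gamma'\sqrt\mu$. Otherwise $\eta'>\mu/2$, and the second term gives $h\le6\gamma'\sqrt\mu$. In both cases, $h\le12\gamma/\sqrt\beta$.

Let $\varrho=e^{-h}$ and $x^*=\sum_i\varrho^{|i|}u_i$. The equation for $h$ says that $b_+/\varrho+b_-\varrho=\frac12-\delta_0$. Therefore

$$Gx^*=w+b_-\varrho^{m+1}u_m,$$

where $w$ is a fixed combination of the $u_i$ with $i\le0$.

When the counter is $j$, the rule raises it by one and answers

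$$g=(\tfrac12-\delta_0)y-(b_+S+b_-S^\top)(I-\Pi_j)y-tw .$$

This uses only the $u_i$ with $i\le j+1$. Choose $\xi\in(0,1]$ with $\sqrt{\eta'}+2\xi/\sqrt{\mu(1-\mu)}\le\sqrt\eta$. Then choose $m>k$ large enough that $\varrho^m\le\xi\varrho^{k+1}/\sqrt2$. Since $X_j\ge\varrho^{k+1}$ for $j\le k$, on the event of Lemma A.3 we have

$$\|g-Ge\|\le\|\Pi_jy\|+t\varrho^m\le2\xi\|e\| .$$

Together with (5), this shows that $g$ satisfies (2).

Increase $m$ if necessary. The output $x$ then satisfies

$$\|x-x^*\|_H^2\ge\frac{\mu X_k^2}2\ge\frac{\mu\varrho^{2k+2}}{4(1-\varrho^2)} .$$

On the other hand, since $(1-\varrho)^2\le h^2\le8\mu$,

$$\|x^*\|_H^2=\mu\|x^*\|^2+b\sum_{i=0}^{m-1}(\varrho^i-\varrho^{i+1})^2+b\varrho^{2m}\le\frac{7\mu}{1-\varrho^2}.$$

Correctness requires $\varepsilon_2\ge e^{-2h(k+1)}/28$. The bound on $h$ now gives the claim.

**Part (c).** Every tolerance is at least $W^{-1/p}$. Part (a) then gives $\varepsilon_1\ge\frac12\beta W^{-1/p}$, which is the first bound.

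For the second bound, take $H=\mu I$ and $x^*=\sum_{i=1}^m2^{-i}u_i$, with $m>2(4/\beta)^pW$. Apply Lemma A.3 with $\xi=1$. Calls with $t=0$ are answered exactly. On a call with $t=1$ and tolerance $\tilde\eta$, the rule raises the counter from $j$ to $j+d$, where

$$d=\max\Big\{0,\Big\lceil\log_4\frac4{\beta\tilde\eta}\Big\rceil\Big\}\le2\Big(\frac4{\beta\tilde\eta}\Big)^p .$$

It answers $g=\mu(y-x^*+\Pi_{j+d}x^*)$. On the event of Lemma A.3, the error is

$$\mu X_{j+d}\le\mu2^{-d}X_j\le\mu\sqrt{\beta\tilde\eta/2}\,\|e\|\le\sqrt{\tilde\eta\,\mu(1-\mu)}\,\|e\|,$$

so the answer is valid.

The final counter satisfies $j\le2(4/\beta)^pW<m$. The output $x$ has $\|x-x^*\|^2\ge X_j^2/2\ge4^{-j-1}/2$, while $\|x^*\|^2\le1/3$. Correctness requires $\varepsilon_2\ge4^{-j-1}$, which gives the second bound. ∎
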